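\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\ot}{\otimes}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition*}{Definition}
\newtheorem*{intromain}{Theorem \ref{main}}
\newtheorem*{introamit}{Theorem \ref{amitsur}}
\newtheorem*{introquot}{Corollary \ref{quotient}}
\newtheorem*{introsharp}{Theorem \ref{sharp}}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Equivalence relations on linearly reductive monoids]{Invariant Equivalence Relations on Linearly Reductive Monoids are Effective}
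\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raicu proved that a torus invariant equivalence relation on an affine toric variety is the fiber relation of a morphism. We extend this theorem from affine embeddings of tori to affine embeddings of all connected linearly reductive groups. In characteristic zero these are all the reductive monoids, normal or not. The associated Amitsur complexes are exact, and finite invariant relations have effective geometric quotients. Effectivity for determinantal and horospherical varieties follows. We also show that effectivity fails, even for finite invariant relations, on affine spherical varieties, on reductive monoids in positive characteristic, and on smooth projective toric varieties.
\end{abstract}
\maketitle

\section{Introduction}

How much symmetry forces an equivalence relation on a scheme $X$ to have the form $X\times_YX$? Koll\'ar asked whether finiteness alone is enough, and Raicu found a counterexample on the affine plane (\cite{Kol}, Appendix). Raicu then showed that on an affine toric variety it suffices for the relation to be invariant under the torus (\cite{Rai}, Theorem 4.1). The purpose of this paper is to replace the torus by a noncommutative group.

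We work over a field $k$. By an \textit{equivalence relation} on a $k$-scheme $X$ we mean a closed subscheme $R\subset X\times X$ such that $R(S)$ is a reflexive, symmetric and transitive relation on $X(S)$ for every $k$-scheme $S$. Each of the three adjectives is applied to $R$ in this sense. We call $R$ \textit{finite} if both projections $R\to X$ are finite, and \textit{effective} if $R=X\times_YX$ for some morphism of $k$-schemes $X\to Y$.

A \textit{reductive monoid} is a geometrically integral affine algebraic monoid $X$ whose unit group $G$ is reductive. We do not assume that $X$ is normal. The group $G$ is open and dense in $X$. Over an algebraically closed field, reductive monoids are the same as affine $G\times G$-equivariant embeddings of connected reductive groups $G$, and the commutative ones are the affine toric varieties (\cite{Rit}; see also \cite{Vin}). The basic noncommutative example is the monoid of $n\times n$ matrices.

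\begin{definition*}
A reductive monoid $X$ with unit group $G$ is called linearly reductive if $k$ has characteristic zero or $G$ is a torus. A closed subscheme of $X\times X$ is called invariant if it is stable under the action $(g,h)\cdot(x,y)=(gxh^{-1},gyh^{-1})$ of $G\times G$.
\end{definition*}

Our main result is the following.

\begin{intromain}
Let $X$ be a linearly reductive monoid and $R\subset X\times X$ an invariant closed subscheme which is reflexive and transitive. Then there is a dominant homomorphism $X\to Y$ of linearly reductive monoids such that $R=X\times_YX$. In particular, every invariant equivalence relation on $X$ is effective.
\end{intromain}

\noindent Equivalently, $R$ is defined by the equation $\rho(x)=\rho(y)$ for a finite dimensional representation $\rho$ of $X$. Raicu's theorem is the case where $G$ is a split torus and $R$ is assumed symmetric. The case $X=G$ is the classical existence of quotients by normal subgroup schemes. Quotients of monoids by normal subgroups of the unit group are studied in \cite{RR}, but an invariant relation may also make identifications along the boundary $X\setminus G$, and it need not be reduced. We know of no earlier effectivity theorem for such relations beyond the toric case. The theorem also has consequences for schemes that are not monoids, such as determinantal schemes and horospherical varieties (Corollary \ref{corner}).

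The proofs in \cite{Rai} rely on the monomial bases of the tensor powers $B\ot_A\cdots\ot_AB$, for $A\subset B$ an extension of toric algebras. Our replacement for these bases is the fact that the tensor powers are cosemisimple coalgebras (Lemma \ref{cosemisimple}). The same fact controls the Amitsur complex
\[C(A,B):\ B\to B\ot_AB\to B\ot_AB\ot_AB\to\cdots,\]
whose exactness for maps of commutative monoid rings is Theorem 3.1 of \cite{Rai}.

\begin{introamit}
Let $X=\Spec B$ be a linearly reductive monoid with unit group $G$, and let $A\subset B$ be a $G\times G$-stable subalgebra. Then $C(A,B)$ has no cohomology in positive degrees.
\end{introamit}

A \textit{geometric quotient} by a finite equivalence relation $R$ is a finite morphism $X\to X/R$ which is a coequalizer of $R\rightrightarrows X$ and whose geometric fibers are the equivalence classes. Koll\'ar constructed such quotients for schemes of finite type in positive characteristic and asked about characteristic zero (\cite{Kol}). The affine toric case is Corollary 5.3 of \cite{Rai}, which we generalize as follows.

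\begin{introquot}
If $R$ is a finite invariant equivalence relation on a linearly reductive monoid $X$, then the geometric quotient $X/R$ exists, it is a linearly reductive monoid, and $R=X\times_{X/R}X$.
\end{introquot}

One might hope to extend Theorem \ref{main} to all affine spherical varieties, or to reductive monoids in every characteristic. One might also hope to drop affineness for finite relations, since the projective counterexample in \cite{Rai}, Example 4.2, is not finite. All three extensions are false.

\begin{introsharp}
Let $k$ be algebraically closed. There are finite noneffective equivalence relations of each of the following kinds.
\begin{enumerate}
\item[(a)] On $\bb A^4$, invariant under a reductive group for which $\bb A^4$ is spherical.
\item[(b)] On a reductive monoid with unit group $G\times\bb G_m^4$, invariant in the sense above, whenever $k$ has positive characteristic and $G$ is a connected reductive group other than a torus.
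\item[(c)] On the blow-up of $\bb P^3$ at a torus fixed point, invariant under the torus.
\end{enumerate}
\end{introsharp}

\noindent Thus, for a connected reductive group $G$, effectivity holds on all affine embeddings of all the groups $G\times\bb G_m^r$ if and only if $G$ is linearly reductive.

Section \ref{prelim} collects what we need about relations, coalgebras and monoids. Cosemisimplicity and the exactness of the Amitsur complex are proved in Section \ref{secamit}, and the main theorem in Section \ref{secmain}. Section \ref{secquot} treats finite quotients, and Section \ref{secsharp} completes the proof of Theorem \ref{sharp}.

\section{Preliminaries}\label{prelim}

\subsection{Relations on affine schemes}\label{relations}
Let $X=\Spec B$ be of finite type over $k$. We write elements of $B^{\ot2}$ and $B^{\ot3}$ as functions $f(x,y)$ and $f(x,y,z)$. An ideal $I\subset B^{\ot 2}$ defines a reflexive relation $R$ if it vanishes on the diagonal. It defines a transitive one if
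\[I(x,z)\subset I(x,y)+I(y,z)\]
as ideals of $B^{\ot3}$. A \textit{difference} is an element $b(x)-b(y)$ with $b\in B$. We attach to $R$ the subalgebra and the ideal
\begin{equation}\label{AJ}
A=\{b\in B: b(x)-b(y)\in I\},\qquad J=\bigl(b(x)-b(y):b\in A\bigr)\subset I.
\end{equation}
Then $B^{\ot2}/J=B\ot_AB$, so $R$ is effective if $I=J$. The formation of $A$ and $J$ commutes with extension of the ground field. In the graded case there is a converse.

\begin{lemma}\label{graded}
Suppose that $B=\bigoplus_{d\geq0}B_d$ with $B_0=k$, and that $I$ is homogeneous. If $R$ is effective, then $I=J$.
\end{lemma}

\begin{proof}
Let $R=X\times_YX$ and let $o\in X$ be the vertex. The completion $\prod_dI_d$ of $I$ at $(o,o)$ is generated by elements $g(x)-g(y)$, where $g\in\prod_dB_d$ is pulled back from an affine neighborhood of the image of $o$. Every homogeneous component of such a $g$ lies in $A$. Since $J$ is homogeneous, we get $\prod_dI_d\subset\prod_dJ_d$.
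\end{proof}

If $B$ is generated by $B_1$, then adding to $I$ all differences of degree $5$ turns an equivalence relation into a finite one, without changing $I$ in degrees at most $4$. We will use this twice. The first occasion is the next example, whose main generator is modeled on the one in \cite{Rai}, Example 2.1.

\begin{example}\label{spherical}
Let $X$ be the space of $2\times2$ matrices, with $\GL_2$ acting on the left and the diagonal torus $T$ on the right. A Borel subgroup of $\GL_2\times T$ has a dense orbit, so $X$ is spherical. Write $x=(u,v)$, $y=(u',v')$, $z=(u'',v'')$ in terms of columns, and write $[\ ,\ ]$ for the determinant. Set
\[\tilde I=\bigl(u-u',\ [u,v]-[u',v']\bigr),\qquad f=[u,v][v,v'],\]
and let $I$ be generated by $\tilde I$, $f$ and all differences of degree $5$. This ideal is stable under $\GL_2\times T$, reflexive and symmetric. Modulo $\tilde I(x,y)+\tilde I(y,z)$ we have
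\[f(x,y)+f(y,z)-f(x,z)\equiv[u,v''][v,v']+[u,v][v',v'']+[u,v'][v'',v]=0\]
by the Pl\"ucker relation. Hence $I$ defines a finite equivalence relation.

Suppose that it is effective. As $I$ and $\tilde I$ agree in degrees at most $3$, Lemma \ref{graded} gives $f\equiv g(u,v)-g(u',v')$ modulo $\tilde I$, with $g$ linear in its first argument and cubic in its second. The substitution $u=u'=v-v'$ kills $\tilde I$ and yields
\[[v,v']^2=g(v,v)-g(v',v)-g(v,v')+g(v',v').\]
The left side has bidegree $(2,2)$ in $(v,v')$, while no term on the right does. This is a contradiction.
\end{example}

Relations can be extended from closed subschemes.

\begin{lemma}\label{extend}
Let $R$ be an equivalence relation on a closed subscheme $Z\subset X$. Then the scheme theoretic union $R^+=\Delta_X\cup R$ is an equivalence relation on $X$, and $R^+\cap(Z\times Z)=R$.
\end{lemma}

\begin{proof}
Let $\mf a$ be the ideal of $Z$ and $I$ the ideal of $R$ in $X\times X$. The ideal of $R^+$ is $I^+=\{f\in I:f(x,x)=0\}$. If $f\in I$, then $f(x,x)\in\mf a$ and $f(x,y)-f(x,x)\in I^+$. Thus $I=I^++\mf a(x)+\mf a(y)$, which is the last assertion.

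Only transitivity remains. For $f\in I^+$, the transitivity of $R$ shows that $f(x,z)$ is congruent modulo $I^+(x,y)+I^+(y,z)$ to some $F\in\mf a(x)+\mf a(y)+\mf a(z)$. Necessarily $F(x,x,x)=0$. For $a\in\mf a$ we have $a(x)\equiv a(y)\equiv a(z)$, and therefore $a(x)b(y)c(z)\equiv(abc)(x)$ for all $b,c\in B$. It follows that $F\equiv F(x,x,x)=0$.
\end{proof}

\subsection{Coalgebras and subgroups}\label{coalgebras}
A coalgebra is \textit{cosemisimple} if it is a sum of simple subcoalgebras. The sum of the distinct simple subcoalgebras is then direct, and every subcoalgebra is the sum of some of them (see \cite{Swe}). In particular, subcoalgebras have complements, they satisfy
\begin{equation}\label{distributive}
D\cap(F+F')=(D\cap F)+(D\cap F'),
\end{equation}
and a sum of subcoalgebras with pairwise zero intersections is direct. The image of a coalgebra map is a subcoalgebra. So is the product of two subcoalgebras of a bialgebra.

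We use two standard facts about an affine algebraic group $H$.
\begin{enumerate}
\item[(i)] A closed submonoid scheme $\Gamma\subset H$ is a subgroup scheme. Indeed, if $g\in\Gamma(S)$ with $S$ of finite type, then the descending chain of closed subschemes $g^n\Gamma_S$ stabilizes, so $g\Gamma_S=\Gamma_S$.
\item[(ii)] A closed subgroup scheme $\Gamma\subset H\times H$ containing the diagonal equals $\{(s,t):s^{-1}t\in N\}$, where $N=\{n:(1,n)\in\Gamma\}$ is normal in $H$. The quotient $H/N$ is affine, $H\to H/N$ is an $N$-torsor, and $\Gamma=H\times_{H/N}H$ (\cite{Wat}, Chapters 14--16).
\end{enumerate}

\begin{lemma}\label{cyclic}
Let $P$ be an affine algebraic group. Let $E$ be a coalgebra and an $\OO(P)$-module such that $\OO(P)\ot E\to E$ is a coalgebra map, and let $\xi,\eta\in E$ be grouplike. Then the annihilator of $\xi$ defines a closed subgroup scheme $\Gamma\subset P$, and $\OO(\Gamma)\simeq\OO(P)\xi$ as coalgebras. If $\OO(P)\xi\cap\OO(P)\eta\neq0$, then $\OO(P)\xi=\OO(P)\eta$ and $\eta=\theta\xi$ for a character $\theta$ of $\Gamma$.
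\end{lemma}

\begin{proof}
The map $p\mapsto p\xi$ is a coalgebra map, so its kernel is a bi-ideal and (i) applies. The intersection corresponds to an ideal $\mf b\subset\OO(\Gamma)$ which is also a subcoalgebra. If $\mf b\neq0$, it contains an element $p$ with counit $1$, and the antipode axiom gives $1=\sum p_{(1)}S(p_{(2)})\in\mf b$. So the intersection is $\OO(P)\xi$, and by symmetry it is also $\OO(P)\eta$. Finally, the grouplike elements of $\OO(\Gamma)$ are the characters of $\Gamma$.
\end{proof}

\subsection{Reductive monoids}\label{monoids}
We will need a class of groups that are not necessarily connected or reduced. Call $G$ \textit{admissible} if either $k$ is algebraically closed and $G$ is a diagonalizable group scheme of finite type, or $k=\bb C$ and $G$ is a linear algebraic group with reductive identity component. For such a group,
\[\OO(G)=\bigoplus_V\cf(V),\]
where $V$ runs over the simple $G$-modules and $\cf(V)\simeq\End(V)^*$ is the space of matrix coefficients of $V$. The $\cf(V)$ are simple coalgebras, and they are pairwise nonisomorphic simple $G\times G$-modules. Hence the $G\times G$-stable subalgebras of $\OO(G)$ are exactly its sub-bialgebras. A central cocharacter $\lambda$ of $G$ grades any such subalgebra by subcoalgebras: the degree of $\cf(V)$ is the weight of $\lambda$ on $V$.

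Consider an assertion about a linearly reductive monoid, with finitely many additional data, which is insensitive to field extension. To prove it we may assume that the unit group is admissible. In positive characteristic we pass to the algebraic closure. In characteristic zero we descend to a finitely generated subfield and embed that subfield in $\bb C$.

\begin{lemma}\label{submonoid}
An invariant, reflexive and transitive closed subscheme $R\subset X\times X$, where $X$ is a reductive monoid, is a submonoid scheme of $X\times X$.
\end{lemma}

\begin{proof}
The map $\OO(X)\ot\OO(R)\to\OO(G)\ot\OO(R)$ is injective, so $R$ is stable under diagonal multiplication by $X$ on either side. If $(x,y)$ and $(x',y')$ are in $R(S)$, then so are $(xx',yx')$ and $(yx',yy')$. By transitivity so is $(xx',yy')$.
\end{proof}

The next lemma is a form of the known description of a monoid as a homogeneous fiber bundle (compare \cite{Bri}). We include a proof because the scheme structure of the fiber matters here.

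\begin{lemma}\label{structure}
Let $X=\Spec B$ be a reductive monoid with admissible unit group $G$.

(a) There is a central cocharacter $\lambda$ for which $B=\bigoplus_{d\geq0}B_d$ and $B_0=\OO(K)$, where $K=G/G'$ is a quotient group of $G$.

(b) There is a finite faithfully flat homomorphism of monoid schemes $H\times X'\to X$ with the following properties. The group $H$ is connected reductive, $H\times G'$ is admissible, and $B'=\OO(X')$ is a finitely generated sub-bialgebra of $\OO(G')$, nonnegatively graded by $\lambda$, with $B'_0=k$.
\end{lemma}

\begin{proof}
(a) The weights in $B$ of the connected center $Z$ of $G$ form a finitely generated monoid. Choose a cocharacter $\lambda$ of $Z$ which is nonnegative on this monoid and vanishes only on its invertible elements. Let $V$ be simple with $\cf(V)\subset B_0$. There is a simple $V'$ with $\cf(V')\subset B$ on which $Z$ acts by the opposite weight. The character $(\det V)^{\dim V'}(\det V')^{\dim V}$ is trivial on $Z$ and on the derived group, so it is trivial. Hence $\det V$ is a unit of $B$, and by Cramer's rule the antipode maps $\cf(V)$ into $B_0$. Thus $B_0$ is a Hopf subalgebra of $\OO(G)$, that is, the coordinate ring of a quotient group.

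(b) Since $G$ is a torus or a connected complex reductive group, it has a connected normal reductive subgroup $H$ which commutes with $G'$ and maps to $K$ by an isogeny. Let $X'$ be the scheme theoretic fiber of $X\to K$ over $1$. The map $(h,x')\mapsto(h,hx')$ identifies $H\times X'$ with $H\times_KX$. So multiplication $H\times X'\to X$ is finite and faithfully flat, and the preimage of $G$ is $H\times G'$. By flatness $\OO(H\times X')\to\OO(H\times G')$ is injective. Therefore $B'\subset\OO(G')$, the group $H$ commutes with $X'$, and multiplication is a homomorphism. Finally, $\lambda$ takes values in $G'$, and $B'=B\ot_{B_0}k$ has degree zero part $k$.
\end{proof}

\section{Exactness of the Amitsur complex for reductive monoids}\label{secamit}

Given $A\subset B$, we write $C^n=B\ot_A\cdots\ot_AB$, with $n+1$ factors. These rings form a cosimplicial ring: the cofaces insert a factor $1$, and the codegeneracies multiply adjacent factors. The Amitsur complex $C(A,B)$ is the associated cochain complex.

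\begin{theorem}\label{amitsur}
Let $X=\Spec B$ be a linearly reductive monoid with unit group $G$, and let $A\subset B$ be a $G\times G$-stable subalgebra. Then $C(A,B)$ has no cohomology in positive degrees.
\end{theorem}

When $A\subset B$ are bialgebras, $\Spec C^n$ is a fiber product of monoid schemes. So $C^n$ is a quotient bialgebra of $B^{\ot(n+1)}$, and all the cosimplicial maps are bialgebra maps. The units need not be dense in $\Spec C^n$, and quotients of cosemisimple bialgebras need not be cosemisimple. The following lemma is nevertheless true, by a form of Weyl's unitary trick.

\begin{lemma}\label{cosemisimple}
If $G$ is admissible and $A\subset B\subset\OO(G)$ are sub-bialgebras, then every $C^n$ is cosemisimple.
\end{lemma}

\begin{proof}
If $G$ is diagonalizable, then $C^n$ is spanned by grouplike elements and we are done. Otherwise $k=\bb C$, and $\OO(G)$ is the algebra of representative functions on a maximal compact subgroup $U$. The formula
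\[f^\dagger(g)=\overline{f(g^{-1})}\qquad(g\in U)\]
defines a conjugate linear ring automorphism of $\OO(G)$. The matrix coefficients of a unitary representation in an orthonormal basis satisfy $\rho_{ij}^\dagger=\rho_{ji}$. So $\dagger$ preserves each $\cf(V)$, and hence it preserves $A$ and $B$. Acting on all factors of $B^{\ot(n+1)}$, it preserves the kernel $J_n$ of the map onto $C^n$, since $J_n$ is generated by the elements $a(x_i)-a(x_j)$ with $a\in A$.

Let $V$ be a simple $G^{n+1}$-module with $\cf(V)\subset B^{\ot(n+1)}$, endowed with a $U^{n+1}$-invariant inner product. The image of $\cf(V)$ in $C^n$ is a coalgebra, whose dual is the subalgebra
\[(J_n\cap\cf(V))^\perp\subset\End(V).\]
We have $\langle f^\dagger,\phi^*\rangle=\overline{\langle f,\phi\rangle}$ for $f\in\cf(V)$ and $\phi\in\End(V)$. The subalgebra is therefore closed under adjoints, and so it is semisimple. Thus the image of each $\cf(V)$ is cosemisimple, and these images span $C^n$.
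\end{proof}

\begin{proof}[Proof of Theorem \ref{amitsur}]
As $B^{\ot2}$ is Noetherian, we can replace $A$ by a finitely generated stable subalgebra without changing the complex. We can then assume that $G$ is admissible. The linear duals $D_n=(C^n)^*$ form a simplicial associative algebra, with faces $d_i$ and degeneracies $s_i$. It suffices to show that its normalized chain complex is exact in positive degrees (\cite{Wei}, Theorem 8.3.8).

Let $n\geq1$. The space $Z_n=\bigcap_{i=0}^n\ker d_i$ of normalized cycles is the annihilator of the sum of the images of the cofaces in $C^n$. This sum is a subcoalgebra, so it has a complementary subcoalgebra by Lemma \ref{cosemisimple}. Hence $Z_n$ is a direct factor of the algebra $D_n$, and has an identity element $e$.

We now use the classical computation showing that a product of two cycles in a simplicial ring is a boundary. For $c\in Z_n$ put
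\[w=s_n(c)\bigl(s_n(e)-s_{n-1}(e)\bigr)\in D_{n+1}.\]
For $i<n$ we have $d_is_nc=s_{n-1}d_ic=0$, so $d_iw=0$. Moreover $d_nw=c(e-e)=0$ and $d_{n+1}w=c(e-s_{n-1}d_ne)=c$. Thus $c$ is a boundary.
\end{proof}

\section{Invariant equivalences on reductive monoids}\label{secmain}

\begin{theorem}\label{main}
Let $X$ be a linearly reductive monoid and $R\subset X\times X$ an invariant closed subscheme which is reflexive and transitive. Then there is a dominant homomorphism $X\to Y$ of linearly reductive monoids such that $R=X\times_YX$. In particular, every invariant equivalence relation on $X$ is effective.
\end{theorem}

We first treat the products appearing in Lemma \ref{structure}(b), and then obtain the theorem by descent.

\subsection{The case of a product}
In this subsection $X=H\times X'$ is as in Lemma \ref{structure}(b). Thus $G=H\times G'$ is admissible, $B=\OO(H)\ot B'\subset\OO(G)$, and $B_d=\OO(H)\ot B'_d$ with $B'_0=k$. We write points of $X$ as $x=(s,x')$, $y=(t,y')$, $z=(u,z')$.

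\begin{proposition}\label{product}
If $R\subset X\times X$ is a reflexive and transitive closed submonoid scheme, then its ideal $I$ is generated by differences.
\end{proposition}

The outline of the proof comes from \cite{Rai}, Section 4.2. We go to the first degree where the statement fails, reduce to generators with two terms, and distinguish two cases according to whether the terms are proportional. Each step is now carried out with coalgebras in place of monomials.

Since $R$ is a submonoid containing the diagonal, $I$ is a $G\times G$-stable bi-ideal. In particular it is homogeneous. Define $A$ and $J$ by (\ref{AJ}). Then $A$ is $G\times G$-stable, so it is a sub-bialgebra, and the graded bialgebras
\[C^1=B^{\ot2}/J,\qquad C^2=B^{\ot3}/J_2,\qquad\text{where } J_2=J(x,y)+J(y,z),\]
are cosemisimple by Lemma \ref{cosemisimple}. Suppose that $M=I/J\subset C^1$ is nonzero, and let $d\geq0$ be minimal with $M_d\neq0$. Taking the degree $d$ part of the transitivity condition, we obtain
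\begin{equation}\label{trans}
M_d(x,z)\subset\OO(H^3)\,M_d(x,y)+\OO(H^3)\,M_d(y,z)\quad\text{in }C^2.
\end{equation}
Here and below, the notation $M_d(x,z)$ for a subspace of $C^1$ means its image under the indicated coface.

\begin{lemma}\label{twoterms}
We have $M_d\subset\OO(H^2)\,B'_d(x')+\OO(H^2)\,B'_d(y')$ in $C^1$.
\end{lemma}

\begin{proof}
Consider the subcoalgebras
\[D=C^1_d(x,z),\qquad F=\OO(H^3)\,C^1_d(x,y),\qquad F'=\OO(H^3)\,C^1_d(y,z)\]
of $C^2$. Let $m\in M_d$. By (\ref{trans}) and (\ref{distributive}) there are $p,p'\in C^1_d$ with
\[m(x,z)=p(x,z)+p'(x,z),\qquad p(x,z)\in F,\qquad p'(x,z)\in F'.\]
The substitution $y=x$ is a well defined map $C^2\to C^1$. It shows that $m=p+p'$ and that $p\in\OO(H^2)B_d(x)$. The substitution $y=z$ shows in the same way that $p'\in\OO(H^2)B_d(y)$.
\end{proof}

The group $G'\times G'$ acts diagonally on $B^{\ot n}$ and fixes $\OO(H^n)$. We next describe the relevant multiplicity spaces for this action. Let $W$ be a simple $G'$-module with $\cf(W)\subset B'_d$, and let $\mf a\subset B^{\ot n}$ be a $G'\times G'$-stable bi-ideal. View the free module $\bigoplus_{i=1}^n\OO(H^n)\xi_i$ as a direct sum of $n$ copies of the coalgebra $\OO(H^n)$. The map
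\[\Bigl(\bigoplus_{i=1}^n\OO(H^n)\xi_i\Bigr)\ot\cf(W)\to B^{\ot n}/\mf a,\qquad p\,\xi_i\ot f\mapsto p\cdot f(x_i'),\]
is a map of coalgebras, of $\OO(H^n)$-modules and of $G'\times G'$-modules. As $\cf(W)$ is an absolutely simple $G'\times G'$-module, the kernel has the form $Q\ot\cf(W)$. The kernel is a submodule and a coideal, so the same holds for $Q$. Let $E_W(\mf a)$ be the quotient of the free module by $Q$. It satisfies the hypothesis of Lemma \ref{cyclic} for $P=H^n$, it is generated by the grouplike elements $\xi_i$, and
\[E_W(\mf a)\ot\cf(W)\simeq\sum_i\OO(H^n)\cf(W)(x'_i)\subset B^{\ot n}/\mf a.\]
We write $\xi,\eta,\zeta$ for $\xi_1,\xi_2,\xi_3$. The cofaces and codegeneracies between $C^1$ and $C^2$ induce the evident substitutions between $E_W(J)$ and $E_W(J_2)$.

Let $\Lambda_W$ be the kernel of the surjection $E_W(J)\to E_W(I)$. By Lemma \ref{twoterms}, the isotypic decomposition of $M_d$ is $\bigoplus_W\Lambda_W\ot\cf(W)$. Fix $W$ with $\Lambda_W\neq0$ and drop it from the notation. The corresponding isotypic component of (\ref{trans}) reads
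\begin{equation}\label{transW}
\Lambda(x,z)\subset\OO(H^3)\,\Lambda(x,y)+\OO(H^3)\,\Lambda(y,z)\quad\text{in }E(J_2).
\end{equation}
Reflexivity of $R$ gives
\begin{equation}\label{reflW}
p\xi+q\eta=0\text{ in }E(I)\quad\Longrightarrow\quad p(s,s)+q(s,s)=0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{product}]
We reach a contradiction by showing that $\Lambda=0$.

\textit{Case 1: $\OO(H^2)\xi\cap\OO(H^2)\eta\neq0$ in $E(I)$.} By Lemma \ref{cyclic} there are a closed subgroup scheme $\Gamma\subset H^2$ and a character $\theta$ of $\Gamma$ such that $E(I)$ is the free $\OO(\Gamma)$-module on $\xi$, and $\eta=\theta\xi$. By (\ref{reflW}), $\Gamma$ contains the diagonal and $\theta$ is trivial on it. Hence $\Gamma=H\times_{H/N}H$ for a normal subgroup scheme $N$, and $\theta(s,sn)=\theta(1,n)$ for $n\in N$. Let
\[L=\{h\in\OO(H): h(sn)\,\theta(1,n)=h(s)\text{ on }H\times N\}.\]
This is the module of sections of a line bundle on the affine scheme $H/N$ whose pullback to $H$ is trivial. By faithfully flat descent $L$ generates the unit ideal of $\OO(H)$. Choose $h_i\in L$ and $v_i\in\OO(H)$ with $\sum v_ih_i=1$.

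For $h\in L$ we have $h(t)\eta=h(t)\theta\xi=h(s)\xi$ in $E(I)$. This says that $h\ot f\in A$ for all $f\in\cf(W)$. Therefore
\[h(t)\eta=h(s)\xi\quad\text{in }E(J),\text{ for all }h\in L.\]
It follows that $\eta=\sum v_i(t)h_i(s)\xi$, so $\xi$ generates $E(J)$. If $g\in\OO(H/N)$, then $gh_i\in L$, and in $E(J)$ we get
\[g(s)h_i(s)\xi=g(t)h_i(t)\eta=g(t)h_i(s)\xi.\]
Multiplying by $v_i(s)$ and summing gives $(g(s)-g(t))\xi=0$. The elements $g(s)-g(t)$ generate the ideal of $\Gamma$. So $E(J)$ is a cyclic $\OO(\Gamma)$-module with generator $\xi$, and $E(J)\to E(I)$ is an isomorphism.

\textit{Case 2: $\OO(H^2)\xi\cap\OO(H^2)\eta=0$ in $E(I)$.} Let $\mf b,\mf b'\subset\OO(H^2)$ be the annihilators of $\xi,\eta\in E(I)$. Then $\Lambda=\mf b\xi+\mf b'\eta$, and both ideals vanish on the diagonal by (\ref{reflW}).

We claim that
\begin{equation}\label{direct}
E(J_2)=\OO(H^3)\xi\oplus\OO(H^3)\eta\oplus\OO(H^3)\zeta.
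\end{equation}
If two of these submodules had nonzero intersection, they would be equal by Lemma \ref{cyclic}. One of the substitutions $y=x$, $y=z$ would then give $\OO(H^2)\xi=\OO(H^2)\eta$ in $E(J)$, and hence in $E(I)$. This is impossible in the present case, since grouplike elements are nonzero. After tensoring with $\cf(W)$, the three submodules therefore become subcoalgebras of $C^2$ with pairwise zero intersections. As $C^2$ is cosemisimple, their sum is direct, which proves the claim.

Let $p\in\mf b$. Apply (\ref{transW}) to $p\xi$ and project to the first summand of (\ref{direct}). Since $\Lambda(y,z)$ involves only $\eta$ and $\zeta$, we obtain
\[p(s,u)\xi\in\OO(H^3)\,\mf b(s,t)\,\xi.\]
The substitution $y=x$ kills the right side, so $p\xi=0$ in $E(J)$. For $q\in\mf b'$, projecting to the third summand gives $q(s,u)\zeta\in\OO(H^3)\,\mf b'(t,u)\,\zeta$, and the substitution $y=z$ shows that $q\eta=0$ in $E(J)$. Thus $\Lambda=0$.
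\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=\Spec B$, let $I$ be the ideal of $R$, and define $A$ and $J$ by (\ref{AJ}). We first show that $I=J$, and for this we may assume that the unit group $G$ is admissible. Let $\tilde X=\Spec\tilde B\to X$ be the homomorphism of Lemma \ref{structure}(b), and let $\tilde R\subset\tilde X\times\tilde X$ be the preimage of $R$. It is reflexive and transitive, and it is a submonoid scheme by Lemma \ref{submonoid}. By Proposition \ref{product}, its ideal $I\tilde B^{\ot2}$ is generated by differences $b_i(x)-b_i(y)$ with $b_i\in\tilde B$.

Since $R$ is reflexive, $\tilde R$ contains $\tilde X\times_X\tilde X$. Faithfully flat descent then gives $b_i\in B$. The elements $b_i(x)-b_i(y)$ thus generate an ideal of $B^{\ot2}$ whose extension to $\tilde B^{\ot2}$ agrees with that of $I$. By faithful flatness this ideal is $I$, so $I=J$.

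Now return to the original field. The algebra $A$ is $G\times G$-stable, so it is a sub-bialgebra of $B$. Finitely many differences generate $I$, and the corresponding elements of $A$ lie in a finite dimensional subcoalgebra of $A$. Let $Y$ be the spectrum of the algebra generated by this subcoalgebra. Then $Y$ is a geometrically integral algebraic monoid, $X\to Y$ is a dominant homomorphism, and $R=X\times_YX$. The image of $G$ is closed and dense in the unit group of $Y$, so it is the whole unit group. Hence $Y$ is linearly reductive.
\end{proof}

\subsection{Subschemes cut out by idempotents}
If $e,f\in X(k)$ are idempotents, then $eXf=\{x:exf=x\}$ is a closed subscheme of $X$. The monoids $eXe$ and $fXf$ act on it by left and right multiplication.

\begin{corollary}\label{corner}
Let $X$ be a linearly reductive monoid, and let $Z\subset eXf$ be a closed subscheme stable under $eXe$ and $fXf$. Every equivalence relation $R$ on $Z$ which is stable under the diagonal actions of these two monoids is effective.
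\end{corollary}

\begin{proof}
The restriction of an effective relation to a subscheme is effective, and a union of two stable subschemes is stable. By Lemma \ref{extend} we may therefore assume that $Z=eXf$. Define a relation $\tilde R$ on $X$ as follows: $(x,y)\in\tilde R(S)$ if $(egxhf,egyhf)\in R(S')$ for all $S$-schemes $S'$ and all $g,h\in X(S')$. This is a closed subscheme of $X\times X$. Its equations are obtained by evaluating those of $R$ at $(egxhf,egyhf)$ and taking coefficients with respect to a $k$-basis of the functions of $(g,h)$. It is clearly an invariant equivalence relation, so it is effective by Theorem \ref{main}. For $x\in eXf$ we have $egxhf=(ege)x(fhf)$, and hence $\tilde R$ restricts to $R$ on $eXf$.
\end{proof}

\begin{example}
Let $k$ be algebraically closed of characteristic zero.

(a) The space of $m\times n$ matrices has the form $eXf$ for a matrix monoid $X$. So every $\GL_m\times\GL_n$-invariant equivalence relation is effective on this space and on all its stable closed subschemes. These include the determinantal varieties and their equivariant thickenings.

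(b) Let $H$ be connected reductive with maximal torus $T$. Let $v=(v_1,\dots,v_r)$, where $v_i$ is a highest weight vector of weight $\lambda_i$ in a simple module $V_i$. The orbit closure $Z=\overline{Hv}$ is a horospherical variety in the sense of \cite{VP}. The group $H\times T$ acts on it, with the second factor acting on $V_i$ by the scalar $\lambda_i$. Let $X$ be the closure of the image of $H\times T$ in $\prod\End(V_i)$. It contains the tuple $f$ of projections onto the highest weight lines, as the limit at $0$ of $(\nu(t),\nu(t)^{-1})$ for a regular antidominant cocharacter $\nu$. The map $x\mapsto xv$ identifies $Xf$ with $Z$. Restricting to the big cell of $H$ shows that $Tf$ is dense in $fXf$. Taking $e=1$, we conclude that every $H\times T$-invariant equivalence relation on $Z$ is effective.
\end{example}

\section{Quotients by finite invariant relations}\label{secquot}

Without finiteness, a coequalizer need not exist even in the toric case (\cite{Rai}, Example 5.2). For finite relations we argue as in \cite{Rai}, using a criterion of Olivier (see \cite{Rai}, Lemma 5.1). It states that if $A$ is the equalizer of $B\rightrightarrows B\ot_AB$ and $\Spec B\to\Spec A$ is a topological quotient map, then $\Spec A$ is the coequalizer of $\Spec(B\ot_AB)\rightrightarrows\Spec B$ in the category of schemes.

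\begin{corollary}\label{quotient}
If $R$ is a finite invariant equivalence relation on a linearly reductive monoid $X$, then the geometric quotient $X/R$ exists, it is a linearly reductive monoid, and $R=X\times_{X/R}X$.
\end{corollary}

\begin{proof}
With $A$ as in (\ref{AJ}), we have shown that $\OO(R)=B\ot_AB$. We claim that $B$ is finite over $A$. To prove this we may assume that the unit group is admissible, and use the grading of Lemma \ref{structure}(a). By Lemma \ref{submonoid}, $I_0$ defines a closed submonoid scheme of $K\times K$ containing the diagonal. Facts (i) and (ii) of Section \ref{coalgebras} show that $A_0=\OO(K/N)$ for a normal subgroup scheme $N$. So $B_0$ is faithfully flat over $A_0$.

Since $B\ot_AB$ is finite over $B$, base change along $B\to B_0$ shows that
\[B_0\ot_AB=B_0\ot_{A_0}(B/A_{>0}B)\]
is finite over $B_0$. Hence $B/A_{>0}B$ is finite over $A_0$, and the claim follows from the graded Nakayama lemma.

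By the Artin--Tate lemma $A$ is finitely generated. As in the proof of Theorem \ref{main}, $\Spec A$ is then a linearly reductive monoid. The map $X\to\Spec A$ is finite and surjective, so it is a coequalizer by Olivier's criterion. Its geometric fibers are the equivalence classes because $R=X\times_{\Spec A}X$.
\end{proof}

\section{Noneffective invariant relations}\label{secsharp}

Throughout this section $k$ is algebraically closed.

\begin{theorem}\label{sharp}
There are finite noneffective equivalence relations of each of the following kinds.
\begin{enumerate}
\item[(a)] On $\bb A^4$, invariant under a reductive group for which $\bb A^4$ is spherical.
\item[(b)] On a reductive monoid with unit group $G\times\bb G_m^4$, invariant under left and right multiplication by units, whenever $k$ has positive characteristic and $G$ is a connected reductive group other than a torus.
\item[(c)] On the blow-up of $\bb P^3$ at a torus fixed point, invariant under the torus.
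\end{enumerate}
\end{theorem}

Part (a) is Example \ref{spherical}. The variety in that example is itself a reductive monoid. So in Theorem \ref{main} one cannot replace invariance under $G\times G$ by invariance under $G\times T$, for $T$ a maximal torus.

\subsection{Positive characteristic}
The distributive law (\ref{distributive}) was the key to Lemma \ref{twoterms}. We now show that any failure of this law in $\OO(G)$ produces a noneffective relation.

\begin{lemma}\label{nondistributive}
Let $G$ be a smooth connected affine group. Suppose that $F_1,F_2,F_3\subset\OO(G)$ are finite dimensional $G\times G$-submodules such that
\[F:=(F_1+F_2)\cap(F_1+F_3)\neq F_1+(F_2\cap F_3).\]
Then some integral affine algebraic monoid with unit group $G\times\bb G_m^4$ carries a finite noneffective invariant equivalence relation.
\end{lemma}

\begin{proof}
Choose a finite dimensional $G\times G$-submodule $E\subset\OO(G)$ which contains $1$ and the $F_i$ and generates the algebra $\OO(G)$. Put
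\[S=\bigoplus_{d\geq0}E^dt^d\subset\OO(G)[t^{\pm1}],\qquad B=S[x_1,x_2,x_3].\]
Then $B$ is a sub-bialgebra of $\OO(G\times\bb G_m^4)$, and the latter is obtained from $B$ by inverting the grouplike element $tx_1x_2x_3$. So $\Spec B$ is a monoid with the required unit group. The algebra $B$ is $\bb Z^4$-graded by the degrees in $t,x_1,x_2,x_3$, and it is generated in total degree $1$.

Our relation will lie over the diagonal of $\Spec S$, so we work in $S[x_i,y_i]$ and $S[x_i,y_i,z_i]$. Set $u_i=y_i-x_i$, and let $\tilde I$ be generated by the spaces $F_it\,u_i$ for $i=1,2,3$. These consist of differences. Let $I$ be generated by $\tilde I$, by all differences of total degree $5$, and by the elements
\[f_w=wt\,u_1x_2x_3\qquad(w\in F).\]
This ideal is invariant and reflexive. We have
\[f_w(x,y)+f_w(y,z)-f_w(x,z)=wt\,(z_1-y_1)(u_2y_3+x_2u_3).\]
The right side lies in $\tilde I(x,y)+\tilde I(y,z)$: use $w\in F_1+F_2$ for the first term and $w\in F_1+F_3$ for the second. This proves transitivity, and setting $z=x$ proves symmetry. So $I$ defines a finite invariant equivalence relation.

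Suppose that it is effective, and let $w\in F$. Since $I$ and $\tilde I$ agree in total degrees at most $3$, Lemma \ref{graded} gives $w'\in E$ such that
\[wt\,u_1x_2x_3-w't\,(y_1y_2y_3-x_1x_2x_3)\in\tilde I.\]
Expand this in the variables $x_i,u_i$. The coefficients of $u_1x_2x_3$, $x_1u_2x_3$ and $x_1x_2u_3$ show that $w-w'\in F_1$, $w'\in F_2$ and $w'\in F_3$. Hence $F=F_1+(F_2\cap F_3)$, contrary to the hypothesis.
\end{proof}

The hypothesis holds whenever $\OO(G)$ has a finite dimensional subquotient $L\oplus L$ with $L\neq0$. Indeed, we may realize it inside a finite dimensional submodule, and take for the $F_i$ the preimages of the two summands and of the diagonal. For $G=\bb G_a^2$, the polynomials of degree at most one modulo the constants form such a subquotient. So reductivity cannot be omitted from Theorem \ref{main} in characteristic zero either.

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
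Let $p$ be the characteristic. We use the notation of \cite{Jan}. By the theorem of Donkin and Koppinen (\cite{Jan}, II.4.20), the $G\times G$-module $\OO(G)$ has a filtration with quotients $H^0(\lambda)\boxtimes H^0(-w_0\lambda)$, one for each dominant weight $\lambda$. Since $G$ is not a torus, some $H^0(\lambda)$ is not simple. Indeed, for $\lambda$ regular the dimension of $H^0(p^r\lambda)$ tends to infinity with $r$, while that of the Frobenius twist $L(p^r\lambda)$ is constant. If $L(\mu)$ is a composition factor of $H^0(\lambda)$ with $\mu\neq\lambda$, then $L(\mu)\boxtimes L(-w_0\mu)$ occurs at least twice in $\OO(G)$. We obtain finite dimensional submodules
\[E_0\subset E_1\subset E_2\subset E_3\subset\OO(G)\qquad\text{with}\quad E_1/E_0\simeq E_3/E_2\neq0.\]

Choose a basis $(e_i)$ of $E_3$ whose initial forms $\bar e_i$ at $1\in G$ are linearly independent, and a power $q$ of $p$ larger than their degrees. The spaces $E'_j=\{e^q:e\in E_j\}$ are submodules, and $E'_1/E'_0\simeq E'_3/E'_2$. In the polynomial ring of initial forms, the products $\bar e_i\bar e_j^{\,q}$ are linearly independent. So multiplication embeds $E_3\ot E_3'$ in $\OO(G)$. The subquotient
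\[\frac{E_1\ot E'_3+E_3\ot E'_1}{E_0\ot E'_3+E_1\ot E'_2+E_2\ot E'_1+E_3\ot E'_0}\]
is the direct sum of $(E_1/E_0)\ot(E'_3/E'_2)$ and $(E_3/E_2)\ot(E'_1/E'_0)$. These are isomorphic and nonzero, so Lemma \ref{nondistributive} applies.
\end{proof}

\subsection{A projective toric variety}

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
Let $X$ be the blow-up of $\bb P^3$ at the origin of the chart $\Spec k[t_1,t_2,t_3]$. The exceptional divisor contains three fixed points. They are the origins of the charts
\[U_i=\Spec k[t_i,\ t_j/t_i\ (j\neq i)],\qquad i=1,2,3.\]
Let $Z_i\subset U_i$ be the $N$th infinitesimal neighborhood of the origin, for $N$ large, and put $Z=Z_1\sqcup Z_2\sqcup Z_3$. Consider the monomials
\[a=t_2t_3^3,\qquad b=t_1^2t_3^2,\qquad c=t_1t_2^3.\]
Let $R'=\bigsqcup R'_{ij}$, with $R'_{ij}\subset Z_i\times Z_j$, be the fiber relation of $(a,b,c):Z\to\bb A^3$.

Divisibility on $U_i$ between Laurent monomials of the same total degree is tested on the exponents of the two variables other than $t_i$. The only divisibilities among $a,b,c$ are therefore $b\mid a$ on $U_1$, $c\mid b$ on $U_2$, and $a\mid c$ on $U_3$. We draw two conclusions.

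First, $a=0$ on $Z_1\times_{\bb A^3}Z_2\times_{\bb A^3}Z_3$. There we have $a=\bigl(\frac ab\ot\frac bc\ot\frac ca\bigr)a$, and the factor in parentheses is nilpotent.

Second, $a\neq0$ on each of $R'_{23}$, $R'_{13}$ and $R'_{12}$. The ideal of $U_i\times_{\bb A^3}U_j$ is spanned by the binomials $m-m'$, where the monomial $m'$ is obtained from $m$ by moving a factor $a$, $b$ or $c$ across the tensor sign. The class of $a\ot1$ under these moves is
\[
\begin{array}{ll}
\{1\ot a,\ a\ot1\}&\text{for }(i,j)=(2,3),\\[2pt]
\{1\ot a,\ a\ot1,\ \frac ab\ot b\}&\text{for }(i,j)=(1,3),\\[2pt]
\{1\ot a,\ a\ot1,\ \frac ab\ot b,\ \frac{ac}b\ot\frac bc\}&\text{for }(i,j)=(1,2).
\end{array}
\]
In the last line we use that $ac/b=t_1^{-1}t_2^4t_3$ is divisible by neither $a$ nor $b$ on $U_1$. Take the linear functional equal to $1$ on the class and to $0$ on all other monomials. Since the class is finite, this functional factors through $\OO(R'_{ij})$ for $N$ large, and it does not vanish on $a$.

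Let $R$ be obtained from $R'$ by imposing the extra equation $a=0$ on $R'_{12}$ and $R'_{21}$. It is torus invariant, reflexive and symmetric. For transitivity we must check that $a$ vanishes when a point of $Z_1$ and a point of $Z_2$ are both $R$-related to a point of $Z_j$. This holds by definition for $j=1,2$, and by the first conclusion for $j=3$. Apply Lemma \ref{extend} on an affine open set containing the finite scheme $Z$. It shows that $\Delta_X\cup R$ is an equivalence relation on $X$ restricting to $R$ on $Z$. This relation is finite and torus invariant.

If it were effective, then $R=Z\times_YZ$ for some $Y$. The three points of $Z$ have the same image, so we could take $Y$ affine. The ideal of $R$ would then be generated by differences, which we may take to be torus eigenvectors. We show that this is not so.

Let $\mf m$ be the maximal ideal of the Artin local ring $\OO(R'_{12})$. Let $g=(g_1,g_2,g_3)\in\OO(Z)$ be an eigenvector whose difference vanishes on $R$. On $R'_{12}$ we have $g_1\ot1-1\ot g_2=ah$ with $h$ homogeneous. If $g$ and $a$ have different weights, then $h\in\mf m$. Otherwise $g_i=\alpha_ia$ with $\alpha_i\in k$. Since $a\neq0$ on $R'_{13}$ and $R'_{23}$, we get $\alpha_1=\alpha_3=\alpha_2$, so the difference is zero on $R'_{12}$. In both cases the difference lies in $a\mf m$. But the ideal of $R$ in $\OO(R'_{12})$ is $(a)$, and $a\notin a\mf m$ because $a\neq0$.
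\end{proof}

\begin{thebibliography}{Wat}

\bibitem[Bri]{Bri} M. Brion, \textit{Local structure of algebraic monoids}, Mosc. Math. J. \textbf{8} (2008), 647--666; arXiv:0709.1255.

\bibitem[Jan]{Jan} J. C. Jantzen, \textit{Representations of algebraic groups}, second edition, Mathematical Surveys and Monographs 107, Amer. Math. Soc., 2003.

\bibitem[Kol]{Kol} J. Koll\'ar, \textit{Quotients by finite equivalence relations}, with an appendix by C. Raicu, in: Current developments in algebraic geometry, MSRI Publ. 59, Cambridge Univ. Press, 2012, 227--256; arXiv:0812.3608.

\bibitem[Rai]{Rai} C. Raicu, \textit{Affine toric equivalence relations are effective}, Proc. Amer. Math. Soc. \textbf{138} (2010), 3835--3847; arXiv:0905.4805.

\bibitem[RR]{RR} L. Renner and A. Rittatore, \textit{Observable subgroups of algebraic monoids}, arXiv:0902.2207.

\bibitem[Rit]{Rit} A. Rittatore, \textit{Algebraic monoids and group embeddings}, Transform. Groups \textbf{3} (1998), 375--396; arXiv:math/9802073.

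\bibitem[Swe]{Swe} M. E. Sweedler, \textit{Hopf algebras}, W. A. Benjamin, 1969.

\bibitem[Vin]{Vin} E. B. Vinberg, \textit{On reductive algebraic semigroups}, in: Lie groups and Lie algebras: E. B. Dynkin's Seminar, Amer. Math. Soc. Transl. Ser. 2, vol. 169, 1995, 145--182.

\bibitem[VP]{VP} E. B. Vinberg and V. L. Popov, \textit{On a class of quasihomogeneous affine varieties}, Math. USSR Izv. \textbf{6} (1972), 743--758.

\bibitem[Wat]{Wat} W. C. Waterhouse, \textit{Introduction to affine group schemes}, Graduate Texts in Mathematics 66, Springer, 1979.

\bibitem[Wei]{Wei} C. A. Weibel, \textit{An introduction to homological algebra}, Cambridge Univ. Press, 1994.

\end{thebibliography}

\end{document}
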